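\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\Lie{\mathcal L}
\def\gl{\mathfrak{gl}}
\def\bd{\mathbf d}
\def\be{\mathbf e}

\begin{document}

\title[Torsion in lower central series quotients]{Bounded torsion in the lower central series quotients of a free associative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhupatiraju, Etingof, Jordan, Kuszmaul and Li discovered in \cite{BEJKL} that the lower central series quotients $B_m(A_n)$ of the free ring $A_n$ have torsion, with elements of arbitrarily large order for $m=2$, and left open what happens for $m\ge3$. We prove that for $m\ge 3$ the torsion has finite exponent, using an integral form of the method of \cite{DE}. We deduce that for such $m$ the Hilbert series of $B_m$ in large characteristic is the same as in characteristic zero. We also show that the divisibility conjecture of \cite{BEJKL} holds outside a finite set of primes depending only on $m$, and we settle the remaining, $2$-primary, case of their conjecture on $B_2$.
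\end{abstract}

\maketitle

\section{Introduction}

Let $A=A_n=\Z\langle x_1,\dots,x_n\rangle$. Put $L_1=A$, $L_{m+1}=[A,L_m]$ and $B_m(A)=L_m/L_{m+1}$. These groups are graded by multidegree $\bd=(d_1,\dots,d_n)$, and each component $B_m(A)[\bd]$ is finitely generated. We write $A_n(k)$ for the free algebra over a field $k$.

The ranks of the components have been studied since the work of Feigin and Shoikhet \cite{FS}, who made $B_m(A_n(\Q))$, $m\geq2$, into a module over the Lie algebra of polynomial vector fields. Dobrovolska and Etingof \cite{DE} proved that this module has finite length. Their idea was to view the $m$-fold bracket as a map defined on differential forms at $m$ points, and to show that it only sees a finite neighborhood of the diagonal. The resulting bound was later improved in \cite{AJ,BJ}.

The study of the torsion was begun in \cite{BEJKL}. There it is conjectured, and proved after inverting $2$, that the torsion of $B_2(A_n)$ is the sum $H^3\oplus H^5\oplus\cdots$ of de Rham cohomology groups of $\Z[x_1,\dots,x_n]$. In particular, for $n\ge3$ every odd prime occurs in it. For $m\ge3$ the authors of \cite{BEJKL} gave partial results and computer data, and left the general pattern as an open problem. They also conjectured that the order of a torsion element of $B_m(A_n)[\bd]$ divides every $d_i$. Krasilnikov \cite{K} refuted the literal form of this divisibility conjecture by finding torsion in the multilinear part of $B_3(A_5)$; see also \cite{DK}. To our knowledge, it has remained unknown for general $m$ and $n$ whether finitely or infinitely many primes occur in the torsion of $B_m(A_n)$.

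In this paper we show that unbounded torsion is special to $m=2$. For $m\ge3$, a single integer kills all the torsion of $B_m(A_n)$, and the large primes which can occur are detected in an explicitly bounded degree. We also prove that, apart from the prime $2$, the divisibility conjecture is true up to a constant which does not depend on $n$. Finally, we determine $B_2(A_n)$ over $\Z$.

The first two results rest on the idea of \cite{DE}, which can be made to work over $\Z$ at the cost of a bounded power of $2$. It presents $B_m$ by finitely many modules of tensor fields. Among these, only modules of differential forms can produce unbounded torsion, and for $m\ge3$ we rule this out. We also use three known devices. These are the fact that quadratic expressions in vector fields give multiplication by functions on tensor fields other than forms (cf.\ \cite{R,BF}), the Casimir operator of the projective algebra (cf.\ \cite{LO}), and Cohen's use of Higman's lemma \cite{C,H}.

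\begin{remark}
We do not compute the torsion of $B_m(A_n)$ for $m\geq 3$, and we do not list the exceptional primes. Our bound on $2$-primary torsion is not claimed to be uniform in $n$.
\end{remark}

\section{Results}

\subsection{Forms and tensor field modules over $\Z$}

Let $\O=\Z[x_1,\dots,x_n]$ and $W_n=\mathrm{Der}\,\O$. Let $V$ be the $\Z$-span of the $dx_i$, and let $\Omega=\O\otimes\Lambda^{even}V$ be the ring of even forms. We give $dx_i$ the multidegree of $x_i$. A subscript $R$ means tensoring with the ring $R$. Put $M_3=AL_3$. We use two facts from \cite[Sections 2.1 and 3]{BEJKL}.

(F1) One has $[A,M_3]\subset L_3$. Hence, for $m\ge2$, the class of $[[a_1,a_2],\dots,a_m]$ in $B_m$ depends only on the classes of the $a_i$ modulo $L_2+M_3$.

(F2) The group $A/M_3$ is free, with basis
$$x_1^{k_1}\cdots x_n^{k_n}[x_{i_1},x_{i_2}]\cdots[x_{i_{2r-1}},x_{i_{2r}}],\qquad i_1<\dots<i_{2r}.$$
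The assignment $x_i\mapsto x_i$ extends to a ring isomorphism $\phi$ from $(A/M_3)[1/2]$ to $\Omega[1/2]$ with the Fedosov product $\alpha*\beta=\alpha\beta+\frac12d\alpha\, d\beta$.

The Lie derivative $\Lie_\xi$ along $\xi\in W_n$ is a derivation of $*$, so it lifts to a derivation of $A[1/2]$. By (F1), the induced operator on $B_m(A)[1/2]$, $m\ge2$, does not depend on the lift. This is the action of $W_n$ defined in \cite{FS}.

By a \emph{lattice of degree $j$} we mean a free abelian group $F$ of finite rank, graded by weights and acted on by $\gl_n(\Z)$, such that $F_\Q$ is a polynomial representation of degree $j$. The \emph{tensor field module} $T(F)=\O\otimes F$ is defined by
$$\Lie_\xi(fu)=\xi(f)u+f\sum_{a,b}(\partial_a\xi_b)E_{ab}u,\qquad \xi=\sum_b\xi_b\partial_b,$$
where $E_{ab}$ are the matrix units, so that $E_{ab}dx_b=dx_a$ in $V$. Thus $T(\Lambda^jV)$ is the module of $j$-forms. We will need the following standard fact about Schur algebras (see \cite{G}).

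(F3) Let $R$ be $\Q$, or $\Z_{(p)}$ with $p>j$. The image of $U(\gl_n(R))$ in $\mathrm{End}(V_R^{\otimes j})$ is a product of matrix algebras over $R$, one for each partition $\lambda$ of $j$ with at most $n$ rows. In particular, for a lattice $F$ of degree $j$, the module $F_R$ is a direct sum of Schur modules $S_\lambda V_R$, each generated by its highest weight vector.

\subsection{The main results}

The following three theorems are proved in Sections 3, 4 and 5.

\begin{theorem}\label{main}
Let $m\ge3$, $n\ge2$ and $D=(m-1)^2+m(n+1)$.

(i) The torsion subgroup of $B_m(A_n)$ has finite exponent.

(ii) If $p>D+1$ is a prime and $B_m(A_{n+1})$ has no $p$-torsion in total degrees $\le D$, then $B_m(A_n)$ has no $p$-torsion.

(iii) For some even $c>0$, the $W_n$-module $B_m(A_n)[1/c]$ has a finite filtration with quotients $T(G)[1/c]$, where the $G$ are lattices such that $G_\Q$ contains no exterior power of $V_\Q$.
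\end{theorem}

\begin{theorem}\label{uniform}
For every $m\ge2$ there is an odd integer $c_m>0$ such that, for all $n$ and $\bd$, every element of odd order in $B_m(A_n)[\bd]$ is killed by $c_m\gcd(d_1,\dots,d_n)$.
\end{theorem}

Thus the divisibility conjecture holds, for all $n$ at once, at every prime not dividing $2c_m$.

\begin{theorem}\label{two}
Let $n\ge2$, let all $d_i$ be positive, and let $g=\gcd(d_1,\dots,d_n)$. Then
$$B_2(A_n)[\bd]\cong\Z^{2^{n-2}}\oplus(\Z/g)^{2^{n-2}-1}.$$
\end{theorem}

Multidegrees with a zero entry reduce to smaller $n$. So Theorem \ref{two} proves the conjecture of \cite[Section 4.3]{BEJKL} on the torsion of $B_2$. Since $B_2(A_n(\F_p))=B_2(A_n)\otimes\F_p$ by \cite[Section 2.3]{BEJKL}, it also proves the dimension formula conjectured there, in the open case $p=2$.

\begin{corollary}
Fix $m\ge3$ and $n\ge2$. For all but finitely many primes $p$, the map $A/L_m\to A/L_3$ is an isomorphism on $p$-primary torsion, and
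$$\dim B_m(A_n(\F_p))[\bd]=\dim B_m(A_n(\Q))[\bd]\quad\text{for all }\bd.$$
\end{corollary}

\begin{proof}
Let $\epsilon=\sum_a x_a\partial_a$. The vector fields
$$e_{ab}=x_a\partial_b,\quad e_{0b}=\partial_b,\quad e_{a0}=-x_a\epsilon,\quad e_{00}=-\epsilon\qquad(1\le a,b\le n)$$
satisfy the relations of $\gl_{n+1}$. Put $C=\sum_{a,b=0}^ne_{ab}e_{ba}$. On $T(G)$ this operator preserves degrees and commutes with the $\partial_b$, so it has the form $1\otimes C_G$. We have $e_{0a}G=0$ and $[e_{0a},e_{a0}]=e_{00}-e_{aa}$ for $a\geq1$. Hence $C_G$ acts on a constituent of highest weight $\lambda$, $|\lambda|=j$, by
$$\sum_i\lambda_i(\lambda_i+n+1-2i)+j^2-(n+1)j=j^2+\sum_i\lambda_i^2-2\sum_ii\lambda_i.$$
This is positive unless $\lambda$ is a column, because $\sum\lambda_i^2\ge j$ and $2\sum i\lambda_i\le j(j+1)$, with equalities only for columns.

Let $R=\Z_{(p)}$ with $p$ large. Lifting the $e_{ab}$ to derivations of $A_R$, we lift $C$ to an operator $\hat C$. By Theorem \ref{main}(iii), applied to $B_3,\dots,B_{m-1}$, the module $P=(L_3/L_m)_R$ is torsion free and $\hat C$ is invertible on it. In particular, our map is injective on $p$-primary torsion.

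Now let $t\in A_R$ and $p^kt\in (L_3)_R$. Then $t\in (L_2)_R$, since $A/L_2$ is free. Let $\Theta_i:A_n\to A_{n+1}$ be the derivation sending $x_i$ to the new generator $y$ and the other generators to $0$. The class of $\Theta_it$ in $B_2(A_{n+1})_R$ is torsion and has degree $1$ in $y$, so it vanishes by Theorem \ref{two}. Every derivation $\Theta$ of $A_R$ satisfies $\Theta t=\sum_i(\Theta_it)|_{y=\Theta x_i}$, so $\Theta t\in(L_3)_R$. Therefore, modulo $L_m$, we have $\hat Ct=\hat Cw$ for some $w\in P$. The element $p^k(t-w)$ lies in $P$ and is killed by $\hat C$, so it is zero. Thus $t-w$ is a torsion element lifting the class of $t$. This proves the first statement.

The second statement follows from the first, applied to $m$ and $m+1$, because $A_n(\F_p)/L_m(A_n(\F_p))=(A/L_m)\otimes\F_p$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we use $N=n+1$ generators: $A=A_N$, and $\O$, $V$, $\Omega$ and $W=W_N$ refer to $N$ variables. For a multigraded group $Y$, let $Y^0$ be its part of degree $0$ in $x_N$. Then $B_m(A)^0=B_m(A_n)$, compatibly with the action of $W_n\subset W$.

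\subsection{The map $\psi$ and its kernel}

In this subsection $m\ge2$. Put $s=[N/2]$ and $\kappa=4^s$.

\begin{lemma}\label{lattice}
We have $2^s\phi(A/M_3)\subset\Omega$ and $2^s\Omega\subset\phi(A/M_3)$.
\end{lemma}

\begin{proof}
Let $\Omega^{2r}$ be the group of $2r$-forms. The group $\sum_r2^{-r}\Omega^{2r}$ contains the $x_i$ and is closed under $*$. This gives the first inclusion. It also shows that $\phi$ sends the basis element of (F2) to $x^k\,dx_{i_1}\cdots dx_{i_{2r}}$ plus an element of $\sum_{t>0}2^{-t}\Omega^{2r+2t}$. By descending induction on $r$, we get $2^{s-r}\Omega^{2r}\subset\phi(A/M_3)$.
\end{proof}

Let $\iota=2^s\phi^{-1}:\Omega\to A/M_3$. Using (F1), define
$$\psi:\Omega^{\otimes m}\to B_m(A),\qquad\omega_1\otimes\dots\otimes\omega_m\mapsto4\,[[\iota\omega_1,\iota\omega_2],\dots,\iota\omega_m].$$
This map preserves multidegrees, and its cokernel is killed by $4\kappa^m$. By Lemma \ref{lattice}, for $\xi\in W$ the operator $\kappa\Lie_\xi$ defines a derivation of $A/M_3$, which lifts to a derivation of $A$. Hence $\ker\psi$ is stable under $\kappa W$.

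For $f\in\Omega$, let $f_k$ be the element of the commutative ring $\Omega^{\otimes m}$ with $f$ in position $k$ and $1$ elsewhere. The next two lemmas are integral versions of the key lemmas of \cite{DE}.

\begin{lemma}\label{second}
For $f,g\in\{x_1,\dots,x_N\}$, the map $\psi$ kills the ideal generated by $(f_1-f_2)(g_1-g_2)$. After inverting $2$, this holds for all $f,g\in\Omega$.
\end{lemma}

\begin{proof}
Put $a\circ b=ab+ba$. In any associative ring,
$$[f\circ a,b]-[a,f\circ b]=[f,a\circ b],\qquad (g\circ a)\circ b-a\circ(g\circ b)=[g,[a,b]].$$
Therefore
$$[f\circ(g\circ a),b]-[g\circ a,f\circ b]-[f\circ a,g\circ b]+[a,f\circ(g\circ b)]=[f,[g,[a,b]]],$$
which lies in $L_3$. Now $\phi(a\circ b)=2\phi(a)\phi(b)$, and in particular $\iota(2x_i\omega)=x_i\circ\iota\omega$. Both claims follow; in the first one, the two factors of $2$ are supplied by the coefficient $4$ in $\psi$.
\end{proof}

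Put $q=(m-1)^2+1$.

\begin{lemma}\label{power}
The map $\psi$ kills the ideal generated by all products of $q$ differences $f_k-f_1$, where $f\in\{x_1,\dots,x_N\}$ and $2\le k\le m$. After inverting $2$, one may allow arbitrary $f\in\Omega$.
\end{lemma}

\begin{proof}
Let $J$ be the largest ideal contained in $\ker\psi$. Fix $k\ge2$. By the Jacobi identity, $[[b_1,b_2],\dots,b_k]$ is an integer combination of left-normed brackets of $b_1,\dots,b_k$ which start with $[b_k,b_l]$ for some $l<k$. Apply Lemma \ref{second} to each of these brackets. We get
$$\prod_{l=1}^{k-1}\bigl(f^{(l)}_k-f^{(l)}_l\bigr)\bigl(g^{(l)}_k-g^{(l)}_l\bigr)\in J$$
for any choice of the allowed elements $f^{(l)},g^{(l)}$.

Call $z_{f,k}=f_k-f_1$ the variables of group $k$. Since $f_k-f_l=z_{f,k}-z_{f,l}$, the relation above rewrites any monomial of degree $2k-2$ in group $k$, modulo $J$. The result is an integer combination of monomials of the same total degree in groups $\le k$, each of smaller degree in group $k$.

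Do this repeatedly for $k=m,m-1,\dots,2$. A monomial of degree $q$ becomes a combination of monomials of degree $q$ which have degree at most $2k-3$ in group $k$ for every $k$. There are no such monomials, because $\sum_{k=2}^m(2k-3)=q-1$.
\end{proof}

\subsection{The structure of the quotient by the diagonal ideal}

Let $\Delta\subset\O^{\otimes m}$ be the ideal generated by the elements $z_{x_i,k}$. It is the kernel of the multiplication map, so it is $W$-stable. By Lemma \ref{power}, $\psi$ factors through
$$\E=\Omega^{\otimes m}/\Delta^q\Omega^{\otimes m}.$$
Let $\E_j\subset\E$ be spanned by the images of $\Delta^a(\Omega^{r_1}\otimes\dots\otimes\Omega^{r_m})$ with $a+\sum r_k\ge j$.

\begin{lemma}\label{layers}
The $\E_j$ are $W$-submodules, and $\E_{D+1}=0$. We have $\E_j/\E_{j+1}\cong T(F_j)$ for a lattice $F_j$ of degree $j$. The part of $\E_j$ of total degree $j$ maps isomorphically onto $F_j$.
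\end{lemma}

\begin{proof}
Lie derivatives preserve $\Delta$ and the ranks of forms. The ring $\O^{\otimes m}$ is a polynomial ring over its first factor in the variables $z_{x_i,k}$. By Taylor's formula, these variables transform modulo $\Delta^2$ in the same way as $dx_i$. So we may take
$$F_j=\bigoplus S^a(V^{\oplus(m-1)})\otimes\Lambda^{r_1}V\otimes\dots\otimes\Lambda^{r_m}V,$$
where the sum is over $a<q$ and even $r_k$ with $a+\sum r_k=j$. This is zero for $j>(m-1)^2+mN=D$. The last claim holds because $\E_{j+1}$ lives in total degrees $>j$.
\end{proof}

The next lemma is where the assumption $m\ge3$ enters.

\begin{lemma}\label{nocolumn}
Let $m\ge3$, and let $R$ be $\Q$, or $\Z_{(p)}$ with $p>k$. No nonzero quotient of $\Lambda^kV_R$ occurs as a $\gl_N(R)$-subquotient of the part of $B_m(A)_R$ of total degree $k$.
\end{lemma}

\begin{proof}
We may assume $k\le N$. The representation $\Lambda^kV_\Q$ occurs once in $V_\Q^{\otimes k}$, and this copy contains the standard polynomial $\sum_\sigma\mathrm{sgn}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(k)}$. The standard polynomial does not vanish on the generators of a Grassmann algebra, whereas all elements of $L_3$ do.

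So the central idempotent of (F3) attached to $\Lambda^kV$ kills the degree $k$ part of $(L_m)_\Q$. It then kills the degree $k$ part of $(L_m)_R$, which is torsion free, and all its subquotients.
\end{proof}

\subsection{Submodules of tensor field modules}

\begin{lemma}\label{sub}
Let $F$ be a lattice of degree $j$, and let $K\subset T(F)$ be a multigraded subgroup stable under $\kappa W$. Put $U=F\cap K_\Q$. Let $R$ be $\Q$, or $\Z_{(p)}$ with $p>\max(2,j+1)$. Assume that

(a) $U\subset K_R$;

(b) no nonzero quotient of $\Lambda^{j+1}V_R$ is a $\gl_N(R)$-subquotient of the degree $j+1$ part of $(T(F)/K)_R$.

Then $K\subset\O\otimes U$, and $c\,(\O\otimes U)^0\subset K$ for some integer $c$ invertible in $R$.
\end{lemma}

\begin{proof}
If $v=\sum_{|\alpha|=\ell}x^\alpha u_\alpha\in K$, then $\kappa^\ell\partial^\alpha v=\kappa^\ell\alpha!\,u_\alpha\in K$. So $u_\alpha\in U$, which proves the first claim.

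Let $U'$ be the group of all $u\in F$ such that $c\,\O u\subset K$ for some integer $c$ invertible in $R$. Clearly $U'=F\cap U'_R$. The formula $\Lie_{x_a\partial_b}(fu)=(x_a\partial_bf)u+fE_{ab}u$ shows that $U'$ is $\gl_N$-stable. Since $U^0$ is finitely generated, it suffices to prove that $U^0\subset U'_R$. Use (F3) to decompose $U_R$ into Schur modules, and consider a summand $X\cong S_\lambda V_R$.

Suppose first that $\lambda_1\ge2$. Let $u\in U$ be a highest weight vector generating $X$. For $f\in\O$ we have
\begin{gather*}
\Lie_{x_1^2\partial_1}u=2\lambda_1x_1u,\qquad
\Lie_{f\partial_1}(x_1u)=fu+x_1\Lie_{f\partial_1}u,\\
\Lie_{x_1f\partial_1}u=\lambda_1fu+x_1\Lie_{f\partial_1}u.
\end{gather*}
Hence
$$\Lie_{f\partial_1}\Lie_{x_1^2\partial_1}u-2\lambda_1\Lie_{x_1f\partial_1}u=2\lambda_1(1-\lambda_1)fu.$$
The coefficient on the right is invertible in $R$ and does not depend on $f$. By (a), $u\in U'$, and so $X\subset U'_R$.

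Suppose next that $X\cong\Lambda^jV_R$ with $j<N$. Identify $\O\otimes X$ with the module of $j$-forms over $R$. By (a), $K_R$ contains the constant forms $dx_I$. It therefore contains $\Lie_{g\partial_a}dx_I=\pm dg\,dx_{I\setminus a}$ for $a\in I$, and these span the exact $j$-forms. In total degree $j+1$, the quotient of the $j$-forms by the exact ones is $\Lambda^{j+1}V_R$. So (b) implies that $x_b\,dx_I\in K_R$ for all $b$ and $I$. Choosing $b\notin I$, we get
$$\Lie_{f\partial_b}(x_b\,dx_I)=f\,dx_I\qquad\text{for all }f\in\O.$$
Thus again $X\subset U'_R$.

In the remaining case $X\cong\Lambda^NV_R$, we have $X^0=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $K\subset\E$ be the kernel of $\psi$, and let $K_j\subset T(F_j)$ be the image of $K\cap\E_j$. The group $\E/K$ has a finite filtration with quotients $T(F_j)/K_j$, $j\le D$. It embeds in $B_m(A)$, with cokernel killed by a power of $2$.

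Apply Lemma \ref{sub} to $K_j$ with $R=\Q$. Condition (a) is automatic, and (b) holds by Lemma \ref{nocolumn}. Write $U_j$ and $c_j$ for the resulting group and integer. Since $F_j/U_j$ is torsion free, the torsion subgroup of $(T(F_j)/K_j)^0$ is $(\O\otimes U_j)^0/K_j^0$, and it is killed by $c_j$. Hence $\prod_jc_j$ kills the torsion of $(\E/K)^0$. This proves (i).

After inverting $c=2\prod_jc_j$, the $j$-th quotient of the filtration of $B_m(A_n)$ becomes the $W_n$-module $T(G_j)[1/c]$, where $G_j=(F_j/U_j)^0$. The representation $(G_j)_\Q$ is a subquotient of $B_m(A_n)_\Q$. By Lemma \ref{nocolumn}, with $n$ in place of $N$, it contains no exterior power. This proves (iii).

Finally, let $p$ be as in (ii), and put $R=\Z_{(p)}$. By the last claim of Lemma \ref{layers}, the group $F_j/(K_j\cap F_j)$ embeds in the part of $B_m(A)$ of total degree $j\le D$. So it has no $p$-torsion, which gives condition (a). Condition (b) again holds by Lemma \ref{nocolumn}. We may therefore choose all the $c_j$ prime to $p$, and (ii) follows. \qed

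\section{Proof of Theorem \ref{uniform}}

In this section all groups are modules over $\Z[1/2]$. We take $A$ to be the free algebra on $y,x_1,x_2,\dots$, and we omit the powers of $2$ from the definition of $\psi$. Lemma \ref{power} still applies, as every element involves finitely many variables.

Let $\mathcal A$ be the commutative ring of even forms in $x_1,x_2,\dots$. Let $\Pi$ be the monoid of strictly increasing maps of the set of indices to itself, acting by $x_i\mapsto x_{\pi(i)}$.

\subsection{A chain condition}

Let $P_r$ be the free $\mathcal A$-module with basis $e_J$, where $J$ runs over the $r$-element sets of indices. We let $\Pi$ act on it by $\pi(\omega e_J)=\pi(\omega)e_{\pi(J)}$. The following lemma is proved by the method of \cite{C}.

\begin{lemma}\label{acc}
The $\Pi$-stable submodules of $P_r$ satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
Encode a monomial $\mu=x^kdx_Ie_J$ by the finite word whose $i$-th letter is $(k_i,a_i,b_i)$, where $a$ and $b$ are the indicator functions of $I$ and $J$. Compare letters by requiring $k\le k'$, $a\le a'$ and $b=b'$. Write $\mu\preceq\mu'$ if $\mu'=\pm\omega\,\pi(\mu)$ for some $\pi\in\Pi$ and some monomial $\omega\in\mathcal A$. This holds whenever the word of $\mu$ is dominated letter by letter by a subsequence of the word of $\mu'$. By Higman's lemma \cite{H}, every infinite sequence of monomials has an infinite $\preceq$-increasing subsequence.

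Order the monomials first by $J$ and then by the pairs $(k_i,a_i)$, in both cases lexicographically starting from the largest index. This is a well-order. It is respected by $\Pi$, and by multiplication by a monomial whenever the products are nonzero. For a $\Pi$-stable submodule $S$, let $\mathfrak a_S(\mu)\subset\Z[1/2]$ be the ideal generated by the leading coefficients of the elements of $S$ with leading monomial $\mu$. Then $\mu\preceq\mu'$ implies $\mathfrak a_S(\mu)\subset\mathfrak a_S(\mu')$.

Given a strictly increasing chain $S_1\subset S_2\subset\cdots$, choose $\mu_t$ and $\alpha_t\in\mathfrak a_{S_{t+1}}(\mu_t)\setminus\mathfrak a_{S_t}(\mu_t)$. Pass to a subsequence on which $\mu_t$ is $\preceq$-increasing. As $\Z[1/2]$ is Noetherian, some $\alpha_t$ lies in the ideal generated by the earlier ones. These all belong to $\mathfrak a_{S_t}(\mu_t)$, a contradiction.
\end{proof}

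\subsection{The part linear in $y$}

Let $B^y$ be the part of $B_m(A)$ of degree $1$ in $y$. Define $\psi_y:\mathcal A^{\otimes m}\to B^y$ by $\psi_y(w)=\psi(y_1w)$, and let $\mathcal A$ act on the first tensor factor.

\begin{lemma}\label{linear}
The map $\psi_y$ is onto, and its kernel is a $\Pi$-stable $\mathcal A$-submodule. With the resulting structure, $B^y$ is a quotient of a finite direct sum of modules $P_r$.
\end{lemma}

\begin{proof}
By the Jacobi identity, $B^y$ is spanned by left-normed brackets in which only the first entry involves $y$. As a form, that entry is $y\omega+dy\,\omega'$, which is congruent to $y(\omega-d\omega')$ modulo exact forms. Exact even forms are sums of $*$-commutators $d\alpha\,d\beta$. So $\psi_y$ is onto by (F1).

For $f\in\mathcal A$, let $\sigma_f$ be an endomorphism of $A$ which fixes the $x_i$ and sends $y$ to a lift of $\phi^{-1}(yf)$. The induced $*$-endomorphism of forms fixes $\mathcal A$. Since $y\omega=\frac12(y*\omega+\omega*y)$, it sends $y\omega$ to $yf\omega$ for $\omega\in\mathcal A$. Thus $\psi_y(f_1w)=\sigma_f\psi_y(w)$, and the kernel is a submodule. It is clearly $\Pi$-stable.

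The ring $\mathcal A^{\otimes m}$ is generated over its first factor by the differences $f_k-f_1$, where $f$ is one of the $x_i$ or $dx_idx_j$. By Lemma \ref{power}, $B^y$ is generated over $\mathcal A$ by the images of products of fewer than $q$ such differences. Each product is a $\Pi$-translate of one involving exactly the variables $x_1,\dots,x_r$, for some $r<2q$. There are finitely many of the latter, and each defines a $\Pi$-equivariant map $P_r\to B^y$.
\end{proof}

\subsection{Proof of Theorem \ref{uniform}}

The kernels of multiplication by $k!$ on $B^y$ form an ascending chain of $\Pi$-stable submodules. By Lemmas \ref{acc} and \ref{linear}, this chain stabilizes. So an odd integer $c_m>0$ kills the torsion of $B^y$.

Let $t\in B_m(A_n)[\bd]$ have odd order. Let $\Theta_i$ be the derivation sending $x_i$ to $y$ and the other generators to $0$. Then $\Theta_it$ is a torsion element of $B^y$, so $c_m\Theta_it=0$. Substituting $y=x_i$ gives $c_md_it=0$. This holds for every $i$, which proves the theorem. \qed

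\section{Proof of Theorem \ref{two}}

We work over $\Z$ again, with $A=A_n$. By \cite{FS}, the rank of $B_2(A)[\bd]$ is $2^{n-2}$. By \cite[Sections 2.2 and 4.3]{BEJKL}, its torsion subgroup is a quotient of
$$(H^3\oplus H^5\oplus\cdots)[\bd]\cong(\Z/g)^{2^{n-2}-1}.$$
A surjection between finitely generated abelian groups of the same rank has finite kernel, and maps torsion onto torsion. So it suffices to construct a surjection from $B_2(A)[\bd]$ onto $\Z^{2^{n-2}}\oplus(\Z/g)^{2^{n-2}-1}$.

\subsection{An invariant of words}

Let $\Lambda$ be the exterior algebra over $\Z$ on $\theta_1,\dots,\theta_n$, and let $\Lambda^+$ be its part of positive even degree. Put $\theta_\be=\sum e_i\theta_i$. For a word $a$ of multidegree $\be$, write $\theta_a=\theta_\be$.

Let $\Gamma$ be the multiplicative group generated by the elements $1+\theta_i\theta_j$. Since $(1+\theta_i\theta_j)^k=1+k\theta_i\theta_j$, every $k$-th power in $\Gamma$ lies in $1+k\Lambda^+$. For a word $w=x_{i_1}\cdots x_{i_\ell}$, put
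$$\varepsilon_w=\prod_{s<t,\ i_s>i_t}(1+\theta_{i_s}\theta_{i_t})\in\Gamma.$$
Over $\Q$ we have $1+\theta_i\theta_j=\exp(\theta_i\theta_j)$ and $\exp(\theta_a\theta_b)=1+\theta_a\theta_b$. Counting inversions therefore gives, for all words $u,a,b,v$,
\begin{equation}\label{swap}
\varepsilon_{uabv}=\varepsilon_{ubav}(1+\theta_a\theta_b).
\end{equation}

Write $\bd=g\delta$, and put
$$\gamma=\prod_{i>j}(1+\theta_i\theta_j)^{\delta_i\delta_j},\qquad \rho=\gamma^{\binom g2}\theta_\delta,\qquad\mathcal N=\theta_\bd\Lambda^+.$$

\begin{lemma}\label{orbit}
If $w=a^k$ has multidegree $\bd$, then $\varepsilon_w\theta_a\equiv(g/k)\rho\pmod{\mathcal N}$.
\end{lemma}

\begin{proof}
Let $h=g/k$, so that $a$ has multidegree $h\delta$. Then $\varepsilon_w=\varepsilon_a^k\gamma^{h^2\binom k2}$, and
$$h^2\binom k2-\binom g2=k\cdot\frac{h(1-h)}2.$$
So $\varepsilon_w$ is $\gamma^{\binom g2}$ times a $k$-th power in $\Gamma$. Hence $\varepsilon_w\equiv\gamma^{\binom g2}$ modulo $k\Lambda^+$. It remains to multiply by $\theta_a=h\theta_\delta$ and to note that $hk\theta_\delta=\theta_\bd$.
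\end{proof}

\subsection{Proof of Theorem \ref{two}}

Let $Y=\Lambda^{odd}/(\mathcal N+\Z\rho)$. The linear part of $\rho$ is the primitive vector $\theta_\delta$, and $\mathcal N=g\theta_\delta\Lambda^+$. Extending $\theta_\delta$ to a basis of $\Lambda^1$, we find
$$Y\cong\Lambda^1/\Z\theta_\delta\ \oplus\bigoplus_{r=3,5,\dots}\Lambda^r/g\theta_\delta\Lambda^{r-1}\cong\Z^{2^{n-2}}\oplus(\Z/g)^{2^{n-2}-1}.$$

Define $\eta:A[\bd]\to Y$ on words by $\eta(w)=\varepsilon_w\theta_i$, where $x_i$ is the last letter of $w$. Let $\tau$ move the last letter of a word to the front. By \eqref{swap}, $\varepsilon_{\tau w}=\varepsilon_w(1+\theta_i\theta_\bd)$. So $\varepsilon_{\tau w}\theta_j\equiv\varepsilon_w\theta_j\pmod{\mathcal N}$ for every $j$. It follows that, if $w$ ends with a word $a$ of length $\ell$, then
\begin{equation}\label{rot}
\eta(w+\tau w+\dots+\tau^{\ell-1}w)=\varepsilon_w\theta_a.
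\end{equation}

We have $L_2[\bd]=(1-\tau)A[\bd]$. The kernel of $1-\tau$ is spanned by the orbit sums of the words $w=a^k$, where $a$ is not a proper power. By \eqref{rot} and Lemma \ref{orbit}, $\eta$ kills these sums. So $\eta$ induces a map $\bar\eta:L_2[\bd]\to Y$. By \eqref{rot}, it satisfies $\bar\eta([b,a])=\varepsilon_{ba}\theta_a$ for words $a,b$.

For words $a,b,b'$ of total multidegree $\bd$, formula \eqref{swap} now gives
$$\bar\eta([[b,b'],a])=\varepsilon_{b'ba}\theta_b\theta_{b'}\theta_a=\varepsilon_{b'ba}\theta_b\theta_{b'}\theta_\bd\in\mathcal N.$$
Thus $\bar\eta$ factors through $B_2(A)[\bd]$.

Finally, take distinct indices $i_1,\dots,i_{2r+1}$, and let $u$ be a word such that
$$\bigl[u[x_{i_1},x_{i_2}]\cdots[x_{i_{2r-1}},x_{i_{2r}}],\,x_{i_{2r+1}}\bigr]$$
has multidegree $\bd$. Such a word exists because all $d_i$ are positive. By \eqref{swap}, $\bar\eta$ sends this element to $\theta_{i_1}\cdots\theta_{i_{2r+1}}$ plus terms of higher degree in $\Lambda$. By descending induction on $r$, the map $\bar\eta$ is onto. \qed

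\end{document}
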